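\documentclass{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Zbb{\mathbb{Z}}
\def\Rbb{\mathbb{R}}
\def\Cbb{\mathbb{C}}
\def\Hbb{\mathbb{H}}
\def\tr{\mathrm{tr}}
\def\lk{\mathrm{lk}}
\def\ent{\mathrm{ent}}
\def\Vol{\mathrm{Vol}}
\def\Ad{\mathrm{Ad}}
\def\Int{\mathrm{int}\,}
\def\sltwo{\mathfrak{sl}_2(\Cbb)}

\begin{document}

\title{The adjoint Reidemeister torsion\\and the entropy of surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For hyperbolic surface bundles with a given fiber, we prove that the logarithmic Mahler measure of the adjoint twisted Alexander polynomial is comparable to the entropy of the monodromy. We also prove that the non-peripheral roots of this polynomial stay uniformly away from the unit circle. It follows that the adjoint Reidemeister torsion, and hence the 1-loop invariant, of such bundles grows at least exponentially with the volume, and that only finitely many hyperbolic surface bundles share an adjoint twisted Alexander polynomial.
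\end{abstract}

\maketitle

\section{Introduction}

The \emph{adjoint Reidemeister torsion} of a hyperbolic 3-manifold is the torsion of the flat $\sltwo$-bundle defined by the holonomy \cite{Por97}. In complex Chern--Simons theory it is the term that comes right after the volume. Dimofte and Garoufalidis \cite{DG13} conjectured that it equals the \emph{1-loop invariant}, a determinant built from the gluing equations of an ideal triangulation. Garoufalidis and Yoon \cite{GY21} made a parallel conjecture for the adjoint twisted Alexander polynomial. Yoon \cite{Yoo21} proved both conjectures for once-punctured torus bundles, by expressing each side through the Jacobian of the monodromy in Ptolemy coordinates. This was extended to layered triangulations of all cusped surface bundles in \cite{DGY23}, and Ming and Wu \cite{MW26} recently proved the 1-loop conjecture in general.

These formulas compute the torsion, but as determinants of large complex matrices they do not tell how big it is or what it measures. Torsion is known to detect the volume in two limits: when the dimension of the coefficients tends to infinity \cite{Mul12,MFP14,BDHP22}, and when the injectivity radius does \cite{BV13}. Neither limit gives a lower bound for the adjoint torsion of manifolds with small injectivity radius. Nor can the volume be the whole answer, since the adjoint torsion is unbounded on the Dehn fillings of a cusped manifold \cite{Por97}.

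In this paper we determine the size of the adjoint torsion for surface bundles. Let $S$ be a compact connected oriented surface with $\chi(S)<0$, possibly with boundary, other than a pair of pants. Let $\varphi$ be a pseudo-Anosov mapping class of $S$ and $M_\varphi$ be its hyperbolic mapping torus. We write $\ent(\varphi)$ for the entropy of $\varphi$, which is the logarithm of its dilatation. We write $\tau(M_\varphi,t)$ for the adjoint twisted Alexander polynomial associated with the fibration, and
\[ m(\varphi)=\frac{1}{2\pi}\int_0^{2\pi}\log|\tau(M_\varphi,e^{i\theta})|\,d\theta \]
for its logarithmic Mahler measure.

\begin{theorem}\label{thm.main}
There is a constant $C\geq 1$, depending only on $S$, such that
\[ C^{-1}\,\ent(\varphi)\leq m(\varphi)\leq C\,\ent(\varphi) \]
for all pseudo-Anosov mapping classes $\varphi$ of $S$.
\end{theorem}

The entropy is the translation length of $\varphi$ for the Teichm\"uller metric. Theorem~\ref{thm.main} is thus a companion to two known results: the volume of $M_\varphi$ is comparable to the Weil--Petersson translation length \cite{Bro03b}, and for closed fibers the triangulation complexity is comparable to the translation length in the mapping class group \cite{LP24}.

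Apart from roots of unity coming from the cusps, the roots of $\tau(M_\varphi,t)$ are the \emph{multipliers} of $\varphi$. These are the eigenvalues of its Jacobian at the point of the relative character variety of $S$ given by the hyperbolic structure of $M_\varphi$. No multiplier has modulus one, by work of McMullen \cite{McM96}, Kapovich \cite{Kap98} and B\'enard--Dubois--Heusener--Porti \cite{BDHP22}. Our second result makes this uniform, with no assumption on the injectivity radius.

\begin{theorem}\label{thm.gap}
There is a constant $c>0$, depending only on $S$, such that every multiplier $\mu$ of every pseudo-Anosov mapping class of $S$ satisfies $\bigl|\log|\mu|\bigr|\geq c$.
\end{theorem}

Let $\tau(M_\varphi)$ be the adjoint Reidemeister torsion, taken with respect to the boundary curves of the fiber if $M_\varphi$ has cusps.

\begin{corollary}\label{cor.torsion}
There is a constant $C\geq1$, depending only on $S$, such that
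\[ C^{-1}\,\ent(\varphi)-C\leq\log|\tau(M_\varphi)|\leq C\,\ent(\varphi)
\quad\textrm{and}\quad |\tau(M_\varphi)|\geq C^{-1}e^{\Vol(M_\varphi)/C}\]
for all pseudo-Anosov mapping classes $\varphi$ of $S$.
\end{corollary}

By \cite{Yoo21,DGY23,MW26}, the same estimates hold for the 1-loop invariants of cusped surface bundles. We also obtain a finiteness statement. Its analogue for the ordinary Alexander polynomial is false, even for fibered knots \cite{Mor78}.

\begin{corollary}\label{cor.finite}
For each $S$ and $R>0$, only finitely many conjugacy classes of pseudo-Anosov mapping classes of $S$ satisfy $|\tau(M_\varphi)|\leq R$. Moreover, among all hyperbolic surface bundles with arbitrary fibers, only finitely many have a given adjoint twisted Alexander polynomial.
\end{corollary}

The main point is the lower bound in Theorem~\ref{thm.main}. We measure the twisted cohomology of the fiber by $L^2$-norms on upper halves of the infinite cyclic cover. The determinant of this norm decreases as the half shrinks, and its logarithmic decay over one period is controlled by $m(\varphi)$. A crossing change formula for an $L^2$ linking form then forces a definite decay at every block of Minsky's model manifold, and a large decay at every deep Margulis tube. Since the determinant is monotone, these contributions cannot cancel. Geometric inflexibility \cite{McM96,BB11} is a related phenomenon, but it measures decay in terms of distance, and the length of a period can stay bounded while the volume grows.

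Our constants are not effective. We do not know whether the volume bound in Corollary~\ref{cor.torsion} holds with a constant independent of $S$, or for manifolds that do not fiber.

Section~\ref{sec.tap} recalls the adjoint twisted Alexander polynomial of a surface bundle. Section~\ref{sec.link} introduces the linking form and computes it on a single block. Section~\ref{sec.bundle} compares both $m(\varphi)$ and $\ent(\varphi)$ with a geometric quantity $\Vol^+(M_\varphi)$. The theorems and corollaries above are proved in Section~\ref{sec.proof}.

\section{The adjoint twisted Alexander polynomial}\label{sec.tap}

Throughout the paper, $c$ and $C$ denote positive constants that depend only on $S$ and may change from line to line. We write $a\asymp b$ if $ca\leq b\leq Ca$.

An oriented hyperbolic 3-manifold with holonomy $\rho$ carries a flat bundle $E$ with fiber $\sltwo$ and monodromy $\Ad\rho$. Let $M=M_\varphi$ and let $\alpha:\pi_1(M)\twoheadrightarrow\Zbb$ be induced by the fibration. Let $X$ be the corresponding infinite cyclic cover and $g$ be a generator of its deck group. The polynomial $\tau(M,t)$ is the Reidemeister torsion of $M$ with coefficients in $\sltwo\otimes\Cbb(t)$ twisted by $\Ad\rho\otimes\alpha$. It is defined up to $\pm t^{\Zbb}$, and we use the convention in which the first homology contributes to the numerator. Since $H^i(X;E)=H^i(S;E)$ vanishes for $i\neq1$, we have (see \cite{Fri88,BDHP22})
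\[ \tau(M,t)=\det\bigl(1-t\,g^\ast \mid H^1(X;E)\bigr). \]
This polynomial has degree $3|\chi(S)|$.

The restriction $H^1(S;E)\to H^1(\partial S;E)$ is onto. Its kernel $P$ is the tangent space of the relative character variety, and the \emph{multipliers} of $\varphi$ are the eigenvalues of $g^\ast$ on $P$. As $g^\ast$ preserves the symplectic form of $P$, we can list them as $\mu_1^{\pm1},\ldots,\mu_d^{\pm1}$ with $|\mu_i|\geq1$. Each boundary circle contributes a line to $H^1(\partial S;E)$, on which its stabilizer in the deck group acts trivially. If $\varphi$ permutes the boundary circles in cycles of lengths $n_1,n_2,\ldots$, we therefore have
\begin{equation}\label{eqn.poly}
\tau(M,t)=\prod_j(1-t^{n_j})\prod_{i=1}^d(1-\mu_it)(1-\mu_i^{-1}t),\qquad m(\varphi)=\sum_{i=1}^d\log|\mu_i| .
\end{equation}
The adjoint Reidemeister torsion is obtained by removing the first product and setting $t=1$ \cite{DY09,BDHP22}:
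\begin{equation}\label{eqn.torsion}
\tau(M)=\pm\prod_{i=1}^d(1-\mu_i)(1-\mu_i^{-1}).
\end{equation}
Some normalizations differ from this one by a factor of $2$ for each cusp, which does not affect our results.

\begin{example}
Let $S$ be the one-holed torus, with the standard twists $R$ and $L$. For the figure-eight knot monodromy $\varphi=RL$ we have $\tau(M,t)=(1-t)(1-5t+t^2)$, so $m(\varphi)\approx1.57$, while $\ent(\varphi)\approx0.96$. For $\varphi=R^2L^3$ the computation in \cite{Yoo21} gives $\mu_1+\mu_1^{-1}\approx30.457+9.442i$, so $m(\varphi)\approx3.46$, while $\ent(\varphi)\approx2.06$.
\end{example}

\section{The twisted linking form}\label{sec.link}

In this section $Y$ is any complete oriented hyperbolic 3-manifold.

\subsection{Square-integrable forms}

The bundle $E$ has a canonical Hermitian metric, obtained by translating the norm $|\xi|^2=\tr(\xi\xi^\ast)$ from a base point $o\in\Hbb^3$. Parallel transport along a path of length $r$ distorts this metric by a factor of at most $e^r$. The bilinear form $\tr(\xi\xi')$ is parallel and bounded.

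By a \emph{form} we mean an $E$-valued form $\omega$ such that $\omega$ and $d\omega$ are locally square-integrable. Such forms compute the cohomology, with or without compact supports, of any open set. They are preserved by bilipschitz homeomorphisms, which change the $L^2$-norm $\|\cdot\|$ by a bounded factor \cite{Tel83}.

\begin{lemma}\label{lem.hodge}
There is a universal constant $C_0$ with the following property. Let $\omega$ be a form of degree $1$ or $2$ on $Y$ with $\|\omega\|,\|d\omega\|<\infty$. Then
\[\omega=df+w,\qquad \|f\|\leq C_0\|\omega\|,\qquad\|w\|\leq C_0\|d\omega\| .\]
The same holds if $E$ is tensored with a flat unitary line bundle.
\end{lemma}

\begin{proof}
By the formula of Matsushima and Murakami \cite{MaMu63}, the Laplacian $\Delta=dd^\ast+d^\ast d$ is the sum of a non-negative operator and an algebraic operator. For our coefficients the latter is positive definite in every degree (see \cite{MFP12} and \cite[Lem.4.1]{BV13}). The formula is local, so a unitary twist does not affect it. Since $Y$ is complete, $\Delta$ is essentially self-adjoint, and $\Delta\geq C_0^{-2}$ for a universal $C_0$. We take $f=d^\ast\Delta^{-1}\omega$ and $w=d^\ast\Delta^{-1}d\omega$.
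\end{proof}

We call a closed compactly supported 2-form $\eta$ a \emph{cycle}. It pairs with a class $a\in H^1(Y;E)$ by $\langle a,\eta\rangle=\int\tr(\omega\wedge\eta)$, where $\omega$ is any closed form representing $a$ near the support of $\eta$. By Lemma~\ref{lem.hodge} there is a 1-form $u_\eta$ with
\begin{equation}\label{eqn.primitive}
du_\eta=\eta,\qquad\|u_\eta\|\leq C_0\|\eta\|.
\end{equation}

\begin{definition}
The \emph{twisted linking number} of two cycles is $\lk(\eta,\eta')=\int_Y\tr(u_\eta\wedge\eta')$.
\end{definition}

A closed square-integrable 1-form is exact by Lemma~\ref{lem.hodge}, so any square-integrable primitive of $\eta$ may be used in place of $u_\eta$. Integration by parts, which is allowed since $Y$ is complete, shows that $\lk$ is symmetric. It also satisfies
\begin{equation}\label{eqn.lk}
|\lk(\eta,\eta')|\leq C\|\eta\|\,\|\eta'\|,\qquad \lk(d\zeta,\eta')=\int_Y\tr(\zeta\wedge\eta')
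\end{equation}
for every compactly supported 1-form $\zeta$.

\subsection{A single block}\label{sec.block}

Let $D$ be a one-holed torus or a four-holed sphere, and let $A\subset\Int D$ be an essential non-peripheral open annulus. We fix a metric on $D\times[-1,1]$. Suppose that $D\times[-1,1]$ is embedded in $Y$ by a $\pi_1$-injective, locally $K$-bilipschitz map.

We fix smooth functions $\psi_\pm$ on $[-1,1]$ that increase from $0$ to $1$, with $d\psi_-$ supported in $(-1,0)$ and $d\psi_+$ supported in $(0,1)$. Let $\beta$ and $\beta'$ be closed 1-forms with compact support in $\Int D$. We pull them back to $D\times[-1,1]$ by vertical parallel transport and define four cycles
\[ \eta_\pm=d\psi_\pm\wedge\beta,\qquad\eta'_\pm=d\psi_\pm\wedge\beta'. \]

\begin{lemma}\label{lem.cross}
We have $\displaystyle\lk(\eta_-,\eta'_+)-\lk(\eta'_-,\eta_+)=\pm\int_D\tr(\beta\wedge\beta')$.
\end{lemma}

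\begin{proof}
The function $\psi=\psi_--\psi_+$ has compact support in $(-1,1)$, and we have $\eta_--\eta_+=d(\psi\beta)$ and $\eta'_--\eta'_+=d(\psi\beta')$. Equation~\eqref{eqn.lk} gives
\begin{align*}
\lk(\eta_-,\eta'_+)-\lk(\eta_+,\eta'_+)&=-\int\psi\,d\psi_+\wedge\tr(\beta\wedge\beta'),\\
\lk(\eta'_-,\eta_+)-\lk(\eta'_+,\eta_+)&=+\int\psi\,d\psi_+\wedge\tr(\beta\wedge\beta').
\end{align*}
We subtract, and use the symmetry of $\lk$ together with $\int\psi\,d\psi_+=\int(1-\psi_+)\,d\psi_+=1/2$.
\end{proof}

We apply this to the infinitesimal twist along $A$ (cf.\ \cite{Gol86}). Fix a base point in $A$, and a smooth function $\vartheta$ on $A$ that equals $0$ near one end and $1$ near the other. The parallel sections of $E$ over $A=A\times\{0\}$ form a line. Let $\xi$ be such a section with norm $1$ at the base point, and set $\beta=d\vartheta\otimes\xi$.

\begin{lemma}\label{lem.dual}
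We can choose $\beta'$ so that $\int_D\tr(\beta\wedge\beta')=1$ and the norms $\|\eta_\pm\|$ and $\|\eta'_\pm\|$ are bounded in terms of $K$ alone.
\end{lemma}

\begin{proof}
We normalize the developing map so that it sends the base point to $o$. As it is $K$-Lipschitz, the holonomy of $D$ lies in the set $\mathcal R$ of discrete faithful representations of $\pi_1(D)$ for which fixed generators move $o$ by at most a fixed multiple of $K$. This set is compact, since limits of discrete faithful representations of a non-abelian free group are discrete and faithful. Hence the pairs $(\rho,\xi)$ with $\rho\in\mathcal R$ and $\xi$ as above form a compact space.

For every such pair, $\beta$ is not exact on $D$. Indeed, suppose $\beta=df$. Then $f$ is parallel on each component of $D\setminus A$. These are pairs of pants with non-elementary holonomy, so $f$ vanishes on them. But $f$ changes by $\xi\neq0$ across $A$.

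Fix a triangulation of $D$ in which a collar $D'$ of $\partial D$ is a subcomplex. We let $\beta'$ range over the Whitney forms of the simplicial cocycles in $Z^1(D,D';\Ad\rho)$. Since $H^2(D,D';\Ad\rho)\cong H_0(D;\Ad\rho)=0$, these cocycle spaces have constant dimension and form a vector bundle over $\mathcal R$. Consider the maximum of $|\int_D\tr(\beta\wedge\beta')|$ over cocycles of unit norm. It is a continuous function of $(\rho,\xi)$, and it is positive by Poincar\'e--Lefschetz duality. It is therefore bounded below, and we can achieve $\int_D\tr(\beta\wedge\beta')=1$ with a cocycle of bounded norm.

Finally, a fixed compact fundamental domain of $D\times[-1,1]$ develops into a bounded neighborhood of $o$. Hence $\eta_\pm$ and $\eta'_\pm$ are pointwise bounded, and their supports have bounded volume.
\end{proof}

\section{Surface bundles}\label{sec.bundle}

\subsection{The model of the infinite cyclic cover}

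The cover $X$ is a doubly degenerate hyperbolic manifold, whose ending laminations $\nu^\pm$ are the invariant laminations of $\varphi$. Let $\widehat S$ be $S$ with open collars attached to its boundary. The next statement collects what we need from Minsky's model \cite[Sec.8]{Min10} and from the Bilipschitz Model Theorem of Brock, Canary and Minsky \cite{BCM12}. The \emph{$\epsilon$-thin part} is the set of points that lie on an essential loop of length less than $\epsilon$.

\begin{theorem}[\cite{Min10,BCM12}]\label{thm.model}
There are constants $K$ and $0<\epsilon<\epsilon_1$ depending only on $S$, with $\epsilon_1$ less than the Margulis constant, and a marking-preserving identification $X=\widehat S\times\Rbb$ with the following properties.
\begin{enumerate}
\item The subset $X_0=S\times\Rbb$ is the complement of the cusps of the $\epsilon_1$-thin part. It is a locally finite union of compact pieces with disjoint interiors, called blocks and tubes.
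\item A block is a locally $K$-bilipschitz copy of one of two fixed Riemannian manifolds of the form
\[ \bigl(D\times[-2,2]\bigr)\setminus\bigl(A\times[-2,-1)\,\cup\,A'\times(1,2]\bigr).\]
Here $D$ is a one-holed torus or a four-holed sphere, identified with an essential subsurface of $S$, and $A,A'$ are essential non-peripheral annuli in $D$. Each connected horizontal slice of a block is mapped into a level $S\times\{s\}$ by the identity on the first factor, and the upward direction is preserved.
\item A tube is the product of an essential non-peripheral annulus in $S$ with an interval, and no two tubes are homotopic. The top of a tube is the annulus $A\times\{-1\}$ of a block.
\item A tube either has diameter at most $K$, or is the closure of a component of the $\epsilon_1$-thin part. Every primitive closed geodesic of length less than $\epsilon$ is the core of a tube of the second kind.
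\end{enumerate}
\end{theorem}

We call the tubes of the second kind \emph{Margulis tubes}. We will decrease $\epsilon$ finitely many times, by amounts depending only on $S$. The deck transformation $g$ acts cocompactly on $X_0$, and we choose it to translate upward. It need not preserve the pieces or the levels. We define
\[ \Vol^+(M)=\Vol(M)+\sum_{\ell(\gamma)<\epsilon_1}\log\frac1{\ell(\gamma)}, \]
where $\gamma$ runs over the primitive closed geodesics of $M$ and $\ell(\gamma)$ is the length.

We use the following consequences of the Margulis lemma. The components of the $\epsilon_1$-thin part have disjoint collars of definite width. Hence a unit ball meets at most $C$ of them, there are at most $C\,\Vol(M)$ of them in $M$, and the $\epsilon_1$-thick part of $M$ has volume at least $c\,\Vol(M)$. In particular, the geodesics with $\ell(\gamma)\geq\epsilon$ contribute at most $C\,\Vol(M)$ to $\Vol^+(M)$. Also, the distance from a point to the thick part tends to infinity as its injectivity radius tends to zero.

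\begin{lemma}\label{lem.level}
Each level $S\times\{s\}$ meets at most $C$ pieces.
\end{lemma}

\begin{proof}
A piece that meets the level contains $F\times[s,s+\delta]$ or $F\times[s-\delta,s]$ for some $\delta>0$ and some essential subsurface $F$. This subsurface is an annulus for a tube and has $\chi(F)<0$ for a block. The subsurfaces occurring on one side have disjoint interiors, and the annuli among them are pairwise non-homotopic.
\end{proof}

We write each cusp of $X$ as $\{(x,y,z):x\in\Rbb,\ y\in\Rbb/\delta_1\Zbb,\ z>1\}$ with the metric $(dx^2+dy^2+dz^2)/z^2$, where $\delta_1$ depends only on $\epsilon_1$. Let $X_1$ be the union of $X_0$ and the collars $\{1<z<2\}$.

\begin{lemma}\label{lem.height}
There is a locally Lipschitz function $h:X\to\Rbb$ with $h\circ g=h+1$ such that $|dh|\leq C$ on $X_1$, and such that $h$ depends only on $x$ in the part $\{z\geq2\}$ of each cusp.
\end{lemma}

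\begin{proof}
Let $q:X_0\to[0,1]$ be the minimum of $1$ and the path distance in $X_0$ to $S\times(-\infty,0]$. On $X_0$ we set
\[ h=\sum_{j\geq0}q\circ g^{-j}-\sum_{j<0}(1-q\circ g^{-j}). \]
The sums are locally finite and $h\circ g=h+1$. The function $q$ is 1-Lipschitz, and it is locally constant outside the 1-neighborhood of $S\times\{0\}$. By Lemma~\ref{lem.level}, to bound $|dh|$ it suffices to show that a unit ball meets at most $C$ translates $g^jB$ of any one piece $B$.

If $B$ is a Margulis tube, its translates are distinct components of the thin part, and the claim holds. Otherwise $B$ lies within distance $C$ of a point $b$ of a block. The loops of length at most $C$ at $b$ generate a non-elementary group, so the injectivity radius of $M$ at the image of $b$ is at least $c$. Hence at most $C$ elements of $\pi_1(M)$ move a lift of $b$ by a bounded amount, which proves the claim.

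In a cusp, we let $h$ on $\{z\geq2\}$ be the average of $h(x,y,1)$ over $y$, and we interpolate linearly in $z$ on the collar.
\end{proof}

A closed geodesic $\gamma$ of $M$ with $\ell(\gamma)<\epsilon_1$ lies in $X_0/\langle g\rangle$, so $|\alpha(\gamma)|\leq C\ell(\gamma)$ by Lemma~\ref{lem.height}. After decreasing $\epsilon$, we obtain:
\begin{equation}\label{eqn.lift}
\textrm{every closed geodesic of $M$ of length less than $\epsilon$ lifts to a closed geodesic of $X$.}
\end{equation}

\subsection{A lower bound for the Mahler measure}

For an open set $V\subset X$ and $a\in H^1(X;E)$ we define
\[ Q_V(a)=\inf\bigl\{\|\omega\|^2_{L^2(V)}:\omega\textrm{ is a closed form on $V$ representing }a|_V\bigr\}\in[0,\infty]. \]
This is a Hermitian form on the subspace where it is finite. Directly from the definition, we have
\begin{equation}\label{eqn.Q}
Q_V\geq Q_{V'}+Q_{V''},\qquad|\langle a,\eta\rangle|^2\leq C\,Q_V(a)\,\|\eta\|^2
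\end{equation}
whenever $V'$ and $V''$ are disjoint open subsets of $V$ and $\eta$ is a cycle supported in $V$.

Let $V_s=\Int S\times(s,\infty)$, and let $H^+\subset H^1(X;E)$ be the subspace on which $Q_{V_s}$ is finite. This subspace does not depend on $s$. Indeed, let $\omega$ be a representative of finite norm on $V_s$, and write $\omega=\omega_0+df$ with $\omega_0$ smooth and closed on $X$. By the Poincar\'e inequality, $f$ is locally square-integrable up to $\partial X_0$. Let $q$ be a smooth function on $X_0$ that vanishes near $S\times(-\infty,s]$ and equals $1$ on $V_{s+1}$. Then $\omega_0+d(qf)$ has finite norm on every $V_{s'}$.

We call an open set $V$ an \emph{upper set} if $V_{s'}\subset V\subset V_s$ for some $s$ and $s'$. The inclusion $V_{s'}\subset X$ is a homotopy equivalence, so a non-zero class pairs non-trivially with some cycle in $V_{s'}$. Hence $Q_V$ is positive definite on $H^+$ for every upper set $V$. We fix a basis of $H^+$ and put
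\[ G(V)=-\tfrac12\log\det\bigl(Q_V|_{H^+}\bigr),\qquad G(s)=G(V_s). \]

\begin{lemma}\label{lem.G}
For upper sets $V'\subset V$ and $0\neq a\in H^+$ we have
\[ G(V')-G(V)\geq\frac12\log\frac{Q_V(a)}{Q_{V'}(a)}\geq0,\qquad G(gV)-G(V)\leq m(\varphi). \]
\end{lemma}

\begin{proof}
All eigenvalues of $Q_V$ relative to $Q_{V'}$ are at least $1$, and the largest is at least $Q_V(a)/Q_{V'}(a)$. This gives the first claim. Next, $g$ permutes the upper sets and $Q_{gV}(a)=Q_V(g^\ast a)$. Hence $g^\ast$ preserves $H^+$ and
\[G(gV)-G(V)=-\log\bigl|\det(g^\ast|_{H^+})\bigr|.\]
The right-hand side is the sum of $-\log|\mu|$ over some of the eigenvalues $\mu$ of $g^\ast$. It is at most $m(\varphi)$ by Equation~\eqref{eqn.poly}.
\end{proof}

The part $D\times[-1,1]$ of a block satisfies the hypotheses of Section~\ref{sec.block}. Let $s_0<s_1$ be the heights of the levels that contain $D\times\{0\}$ and $D\times\{1\}$. By Lemmas~\ref{lem.cross} and~\ref{lem.dual}, the block contains cycles $\eta_\pm$ and $\eta'_\pm$ of norm at most $C$ with
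\begin{equation}\label{eqn.key}
|\lk(\eta_-,\eta'_+)|+|\lk(\eta'_-,\eta_+)|\geq1.
\end{equation}
The cycles $\eta_-$ and $\eta'_-$ lie below the level $s_0$. Their primitives \eqref{eqn.primitive} are therefore closed on $V_{s_0}$, and they define classes $a$ and $a'$ in $H^1(V_{s_0};E)=H^1(X;E)$. These classes lie in $H^+$ and satisfy
\begin{equation}\label{eqn.classes}
Q_{V_{s_0}}(a)\leq C,\quad Q_{V_{s_0}}(a')\leq C,\quad\langle a,\eta'_+\rangle=\lk(\eta_-,\eta'_+),\quad\langle a',\eta_+\rangle=\lk(\eta'_-,\eta_+).
\end{equation}

\begin{lemma}\label{lem.gainblock}
For every block we have $G(s_1)-G(s_0)\geq c$.
\end{lemma}

\begin{proof}
The cycles $\eta_+$ and $\eta'_+$ are supported in $W=\Int D\times(0,1)$. By \eqref{eqn.Q}, \eqref{eqn.key} and \eqref{eqn.classes}, one class $b\in\{a,a'\}$ satisfies $Q_W(b)\geq c$. The sets $W$ and $V_{s_1}$ are disjoint subsets of $V_{s_0}$, so $Q_{V_{s_1}}(b)\leq Q_{V_{s_0}}(b)-c$. As $Q_{V_{s_0}}(b)\leq C$, the claim follows from Lemma~\ref{lem.G}.
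\end{proof}

\begin{lemma}\label{lem.gaintube}
If $\epsilon$ is small enough, the following holds. Let $U$ be a Margulis tube whose core has length $\ell<\epsilon$. Let $s_-$ be the height of its bottom, and let $s_0$ be defined as above for the block on top of $U$. Then
\[ G(s_0)-G(s_-)\geq\tfrac14\log(1/\ell). \]
\end{lemma}

\begin{proof}
Recall that $\eta_-=d\psi_-\wedge d\vartheta\otimes\xi$. The section $\xi$ extends to a parallel section over the open solid torus $U'=A\times(s_-,s_0)$, which contains $\Int U$. On $U$ its norm is an increasing function of the distance $r$ to the core. The norm is at most $C$ on the top annulus of $U$, hence on all of $U$.

We may assume that $U$ has radius greater than $1$. In cylindrical coordinates let $\Theta=f(r)\sinh r\,dr\wedge d\theta$, where $f$ is a fixed bump function supported in $0<r<1$, normalized so that $\Theta$ has integral $1$ over a meridian disk. This scalar form is closed and bounded, and its support has volume at most $C\ell$. Since $H^2_c(U';\Rbb)=\Rbb$ is detected by the meridian disk, $d\psi_-\wedge d\vartheta$ is cohomologous to $\pm\Theta$. Therefore
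\[ \eta_-=\eta_0+d\zeta,\qquad\eta_0=\pm\Theta\otimes\xi,\qquad\|\eta_0\|\leq C\sqrt\ell, \]
where $\zeta$ has compact support in $U'$.

The support of $\eta'_+$ misses $U'$. Equation~\eqref{eqn.lk} thus gives $|\lk(\eta_-,\eta'_+)|=|\lk(\eta_0,\eta'_+)|\leq C\sqrt\ell$, which is less than $1/2$ for small $\epsilon$. The cycles $\eta_0$, $\eta_-$ and $\eta_+$ are cohomologous with compact supports in $X$, so \eqref{eqn.key} and \eqref{eqn.classes} yield
\[ |\langle a',\eta_0\rangle|=|\langle a',\eta_+\rangle|\geq1/2. \]
Since $\eta_0$ is supported in $V_{s_-}$, Equation~\eqref{eqn.Q} gives $Q_{V_{s_-}}(a')\geq c/\ell$, whereas $Q_{V_{s_0}}(a')\leq C$. By Lemma~\ref{lem.G} we have $G(s_0)-G(s_-)\geq\frac12\log(1/\ell)-C$. This implies the claim for small $\epsilon$.
\end{proof}

We now add up these estimates over many periods, much as bounded curves are counted in \cite{Bro03b}.

\begin{proposition}\label{prop.lower}
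We have $m(\varphi)\geq c\,\Vol^+(M)$.
\end{proposition}

\begin{proof}
Let $p:X_0\to\Rbb$ be a lift of the bundle projection, with $p\circ g=p+1$, and let $Z_n=p^{-1}[0,n]$. Let $\mathcal B_n$ be the set of blocks within distance $K$ of $Z_n$. Let $\mathcal U_n$ be the set of Margulis tubes whose core has length less than $\epsilon$ and meets $Z_n$.

A point of $Z_n$ over the $\epsilon_1$-thick part of $M$ is within distance $K$ of a block, by Theorem~\ref{thm.model}. The $K$-neighborhood of a block has volume at most $C$. Hence $|\mathcal B_n|\geq c\,n\Vol(M)$. By \eqref{eqn.lift}, each primitive closed geodesic of $M$ of length less than $\epsilon$ gives at least $n$ members of $\mathcal U_n$.

We assign the interval $[s_0,s_1]$ to each member of $\mathcal B_n$, and the interval $[s_-,s_0]$ to each member of $\mathcal U_n$. If $s$ lies in one of these intervals, then the level $S\times\{s\}$ meets the corresponding block, or the corresponding tube or the block on top of it. By Lemma~\ref{lem.level}, each $s$ lies in at most $C$ of the intervals.

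The closed geodesics of $X$ are no shorter than the shortest closed geodesic of $M$. Thus the diameters of the pieces are bounded in terms of $\varphi$, and by Lemma~\ref{lem.level} so are the diameters of the levels. There is therefore an integer $J$, depending on $\varphi$ but not on $n$, such that $-J<p<n+J$ on $S\times\{s\}$ for every $s$ in one of our intervals. The sets $\{p\leq-J\}$ and $\{p\geq n+J\}$ are connected. Hence the upper sets $W_j=\{p>j\}\cap\Int X_0$ satisfy $W_{n+J}\subset V_s\subset W_{-J}$ for all these $s$.

As $G$ is monotone and $gW_j=W_{j+1}$, Lemmas~\ref{lem.G}, \ref{lem.gainblock} and \ref{lem.gaintube} give
\[ c\,n\Bigl(\Vol(M)+\sum_{\ell(\gamma)<\epsilon}\log\frac1{\ell(\gamma)}\Bigr)\leq G(W_{n+J})-G(W_{-J})\leq(n+2J)\,m(\varphi). \]
We divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{An upper bound for the Mahler measure}

The opposite bound comes from Hadamard's inequality. A Margulis tube costs only the logarithm of its size, as it does for the complexity studied by Delzant and Potyagailo \cite{DP13}.

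\begin{proposition}\label{prop.upper}
We have $m(\varphi)\leq C\,\Vol^+(M)$.
\end{proposition}

\begin{proof}
We use the J\o rgensen--Thurston theorem, which is proved in \cite{KR11} by subdividing Voronoi cells. It gives a triangulation of a metric neighborhood $N$ of the $\epsilon_1$-thick part of $M$ with at most $C\,\Vol(M)$ simplices, each of which lifts to a set of diameter at most $C$ in $\Hbb^3$. The complement of $N$ consists of cusps and round tubes.

Consider one of these tubes, with boundary torus $T$, radius $r$ and core length $\ell$. As it lies in the thin part, $e^r\leq C/\ell$. In its universal cover let $z$ be the arc-length coordinate along the axis. We map $T$ cellularly to the core, viewed as a circle with one edge, by letting an edge with lift $[b,b']$ wind $\lfloor z(b')/\ell\rfloor-\lfloor z(b)/\ell\rfloor$ times. This number is at most $C/\ell$ in absolute value. We replace each tube by the mapping cylinder of this map and discard the cusps. Since the Whitehead group of $\Zbb$ vanishes, the resulting CW complex has the simple homotopy type of the compact core of $M$. Its new cells are the prisms $\sigma\times I$ over the simplices $\sigma$ of the tori, together with the vertices and edges of the cores.

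We select square submatrices $A_1,A_2,A_3$ of the twisted boundary maps $\partial_1,\partial_2,\partial_3$.
\begin{itemize}
\item For $A_1$ we take all vertices, and the edges of a spanning tree together with one more edge that closes up a loop $\gamma_1$ with $\alpha(\gamma_1)\neq0$. Then $\det A_1=\det(1-t^{\alpha(\gamma_1)}\Ad\rho(\gamma_1))$ up to $\pm t^\Zbb$.
\item For $A_3$ we take all 3-cells, and the 2-cells of a spanning tree in the dual graph together with one more 2-cell. If $M$ is closed, we choose this cell to close up a dual loop on which $\alpha\neq0$, and $\det A_3$ has the same form as $\det A_1$. Otherwise we choose a triangle of a cusp torus, and $\det A_3\in\pm t^\Zbb$.
\item For $A_2$ we take the remaining edges and 2-cells. They are equal in number since $\chi(M)=0$.
\end{itemize}
By \cite[Thm.2.2]{Tur01} we have $\tau(M,t)=\det A_2/(\det A_1\det A_3)$ up to $\pm t^\Zbb$. Both denominators have leading coefficient $\pm1$, so their logarithmic Mahler measures are non-negative. Hence
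\[ m(\varphi)\leq\max_{|t|=1}\log|\det A_2|. \]

To estimate $A_2$, we mark a point of $\Hbb^3$ for each lifted cell, equivariantly. For $\sigma$ and $\sigma\times I$ we take a point of the lift of $\sigma$, and for a core edge we take its initial point on the axis. For each cell we use the image of a fixed orthonormal basis of $\sltwo$ under an isometry that takes $o$ to the marked point. These changes of basis have determinant $1$.

For $|t|=1$, an incidence between a 2-cell and an edge now contributes a $3\times3$ matrix of norm at most $e^{\delta}$, where $\delta$ is the distance between the marked points. If $e$ is not a core edge and has $n_e$ incidences, its three columns have norm at most $Cn_e$. Now let $e$ be a core edge, and let $n_e$ denote the number of edges in its torus. Then $e$ has at most $Cn_e/\ell$ incidences, each with $\delta\leq r+C$, so its columns have norm at most $Cn_e/\ell^2$. Since $\sum_e n_e\leq C\,\Vol(M)$, Hadamard's inequality gives
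\[ \log|\det A_2|\leq3\sum_e\log(Cn_e)+6\sum_{\ell(\gamma)<\epsilon_1}\log\frac1{\ell(\gamma)}\leq C\,\Vol^+(M).\qedhere\]
\end{proof}

\subsection{The entropy}

The next proposition is a combination of known distance and length estimates. See \cite{KM18,Liu23} for related inequalities with explicit constants. For an essential non-peripheral curve $v\subset S$, let $d_v(\cdot,\cdot)$ be the annular projection distance of \cite{MM00}, and put $d_v=d_v(\nu^-,\nu^+)$. Let $\ell(v)$ be the length of $v$ in $X$.

\begin{proposition}\label{prop.entropy}
We have $\ent(\varphi)\asymp\Vol^+(M)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm.model} and \eqref{eqn.lift}, the primitive closed geodesics of $M$ of length less than $\epsilon$ correspond to the $\varphi$-orbits $[v]$ of curves with $\ell(v)<\epsilon$. There are at most $C\,\Vol(M)$ such orbits. We show that both sides are comparable to
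\[ \Lambda=\Vol(M)+\sum_{[v]:\,\ell(v)<\epsilon}\log(1+d_v). \]

\emph{Short geodesics.} Let $v$ have complex length $L=\ell+i\theta$ with $\ell<\epsilon$ and $|\theta|\leq\pi$. We use the Length Bound Theorem of \cite{BCM12} together with \cite[Thm.9.1]{Min10}. They state that $2\pi i/L$ lies within hyperbolic distance $C$ of a point $\omega_\nu$ of the upper half-plane with $\mathrm{Im}\,\omega_\nu\geq1$ and $\bigl||\mathrm{Re}\,\omega_\nu|-d_v\bigr|\leq C$. Thus $|\omega_\nu|\asymp1/|L|$ and $\mathrm{Im}\,\omega_\nu\asymp\ell/|L|^2$. It follows that
\[ c\,(1+d_v)\leq\frac1\ell\leq\frac{C}{|L|^2}\leq C\,(1+d_v)^2(\mathrm{Im}\,\omega_\nu)^2. \]
On the boundary of the Margulis tube, the core element moves points by at least $\epsilon_1$. For $\epsilon\leq\epsilon_1/2$ the radius $r$ therefore satisfies $|L|\sinh r\geq c$, and the tube has volume $\pi\ell\sinh^2r\geq c\,\mathrm{Im}\,\omega_\nu$. The tubes of different orbits are disjoint in $M$, so $\sum_{[v]}\log\mathrm{Im}\,\omega_\nu\leq C\,\Vol(M)$. This proves $\Vol^+(M)\asymp\Lambda$.

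\emph{Entropy.} Fix once and for all a point $\sigma$ of Teichm\"uller space with a short marking, and let $\sigma_j$ denote the image of either under $\varphi^j$. Put $f_k(x)=\log x$ for $x\geq k$ and $f_k(x)=0$ otherwise. Rafi's formula \cite{Raf07}, combined with the formula for the pants distance $d_{\mathcal P}$ in \cite[Sec.8]{MM00}, says the following. For every sufficiently large $k$, the Teichm\"uller distance $d_{\mathcal T}(\sigma_0,\sigma_n)$ agrees with
\[ d_{\mathcal P}(\sigma_0,\sigma_n)+\Sigma_n,\qquad\Sigma_n=\sum_vf_k\bigl(d_v(\sigma_0,\sigma_n)\bigr), \]
up to multiplicative and additive constants depending only on $S$ and $k$. We have $d_{\mathcal T}(\sigma_0,\sigma_n)/n\to\ent(\varphi)$. We also have $\lim d_{\mathcal P}(\sigma_0,\sigma_n)/n\asymp\Vol(M)$ by \cite{Bro03b}; for surfaces with boundary, combine \cite{Bro03a} and \cite{KM18}. It remains to estimate $\Sigma_n/n$.

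The sequence $(\sigma_j)$ is a quasi-geodesic in the curve complex \cite{MM99}, with ends $\sigma_{\pm\infty}=\nu^\pm$ after relabeling. For each curve $v$ choose $j(v)$ such that $\sigma_{j(v)}$ is closest to $v$, with $j(\varphi v)=j(v)+1$. By hyperbolicity and the Bounded Geodesic Image Theorem \cite{MM00}, there are constants $B=B(S)$ and $J=J(\varphi)$ such that $d_v(\sigma_a,\sigma_b)\leq B$ whenever $a,b\in\Zbb\cup\{\pm\infty\}$ are both at least $j(v)+J$ or both at most $j(v)-J$. Grouping the curves by orbits, we have
\[ \Sigma_n=\sum_{i\in\Zbb}\ \sum_{j(v)=0}f_k\bigl(d_v(\sigma_{-i},\sigma_{n-i})\bigr). \]
Take $k$ much larger than $B$, and let $n>2J$.
\begin{itemize}
\item If $i\leq-J$ or $i\geq n+J$, the inner sum vanishes.
\item If $J\leq i\leq n-J$, then $d_v(\sigma_{-i},\sigma_{n-i})$ is within $2B$ of $d_v$.
\item For each of the at most $4J$ other values of $i$, one index lies in $[-J,J]$, and the other can be replaced by $\pm J$ with an error of at most $B$. Two fixed markings have only finitely many large projections, so these inner sums are bounded independently of $n$.
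\end{itemize}
Hence every limit point of $\Sigma_n/n$ lies between $\sum_{[v]}f_k(d_v-2B)$ and $\sum_{[v]}f_k(d_v+2B)$. Curves with large $d_v$ are short in $X$, by the Short Curve Theorem and Theorem~9.1 of \cite{Min10}. We can thus fix $k=k(S)$ so that $d_v\geq k-2B$ implies $\ell(v)<\epsilon$. Both sums are then non-negative and within $C\,\Vol(M)$ of the sum in $\Lambda$. This proves $\ent(\varphi)\asymp\Lambda$.
\end{proof}

\section{Proofs}\label{sec.proof}

\subsection{Proof of Theorem~\ref{thm.main}}

Propositions~\ref{prop.lower}, \ref{prop.upper} and \ref{prop.entropy} give
\begin{equation}\label{eqn.final}
m(\varphi)\asymp\Vol^+(M_\varphi)\asymp\ent(\varphi),
\end{equation}
which proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm.gap}}

We use an exponential weight, in the manner of Combes and Thomas \cite{CT73}. Let $0\neq a\in P$ satisfy $g^\ast a=\mu a$, and put $\kappa=\log|\mu|$. We may assume $|\kappa|\leq1$. Let $h$ be the function of Lemma~\ref{lem.height}. If a form $\omega$ on $X_1$ satisfies $g^\ast\omega=\mu\omega$, then $e^{-\kappa h}|\omega|$ descends to $X_1/\langle g\rangle$, and we denote its $L^2$-norm there by $\|\omega\|_\ast$. Let $I$ be the infimum of $\|\omega\|_\ast$ over all such closed forms that represent $a$.

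Pairing with a fixed cycle shows that $I>0$. To see that $I<\infty$, take a smooth representative $\omega_0$ on $X$ and write $g^\ast\omega_0-\mu\omega_0=d(f_++f_-)$. Here $f_\pm$ is smooth and supported in $\{\pm p\geq-1\}$, where $p:X\to\Rbb$ lifts the bundle projection. The locally finite sum
\[ F_0=\sum_{j\geq1}\mu^{j-1}(g^{-j})^\ast f_+-\sum_{j\geq0}\mu^{-j-1}(g^j)^\ast f_- \]
satisfies $g^\ast F_0-\mu F_0=f_++f_-$, so $\omega_0-dF_0$ is one of the forms under consideration.

Now let $\omega$ be any such form with $\|\omega\|_\ast<\infty$. We first extend it into the cusps. The parallel sections over a cusp are the multiples of a section $\xi$ with $|\xi|=1/z$. Since $a\in P$, we can write $\omega=dF$ on the collar $\{1<z<2\}$. Let $A_x$ be the annular slice of the collar at $x$. We decompose
\[ F=F'+k(x)\,\xi,\qquad\textrm{so that}\qquad\omega=dF'+k'(x)\,dx\otimes\xi, \]
where $F'$ is $L^2$-orthogonal to $\xi$ on each slice. Neither $F'$ nor $k'$ depends on the choice of $F$.

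All slices, with their flat Hermitian bundles, are isomorphic. Hence the Poincar\'e inequality gives $\|F'\|_{A_x}\leq C\|\omega\|_{A_x}$ for almost every $x$. Next we differentiate the relation $(F',\xi)_{A_x}=0$ in $x$. The Hermitian metric has bounded derivative under parallel transport, so $|(\nabla_xF',\xi)_{A_x}|\leq C\|F'\|_{A_x}$. Pairing $\omega(\partial_x)=\nabla_xF'+k'\xi$ with $\xi$, we obtain $|k'(x)|\leq C\|\omega\|_{A_x}$.

Fix a smooth function $q(z)$ that equals $0$ near $z=1$ and $1$ near $z=2$, and define
\[ \widehat\omega=\begin{cases}\omega&\textrm{on }X_0,\\ \omega-d(qF')&\textrm{for }1<z<2,\\ k'(x)\,dx\otimes\xi&\textrm{for }z\geq2.\end{cases} \]
This is a closed form on $X$ that represents $a$ and satisfies $g^\ast\widehat\omega=\mu\widehat\omega$. Thus $\beta=e^{-\kappa h}\widehat\omega$ descends to a form on $M$, with values in $E$ tensored with a flat unitary line bundle. In a cusp we have $|dx\otimes\xi|=1$, the volume element is $z^{-3}dx\,dy\,dz$, and $h$ varies by at most $C$ when $x$ is fixed. The estimates above therefore give
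\[ \|\beta\|_{L^2(M)}\leq C\|\omega\|_\ast. \]

We have $d\beta=-\kappa\,dh\wedge\beta$. This vanishes for $z\geq2$, where both $dh$ and $\beta$ are multiples of $dx$. Hence $\|d\beta\|\leq C|\kappa|\,\|\beta\|$. Write $\beta=df+w$ on $M$ as in Lemma~\ref{lem.hodge}, and lift $f$ and $w$ to $X$. The closed form
\[ \omega_1=\widehat\omega-d(e^{\kappa h}f)=e^{\kappa h}(w-\kappa\,dh\otimes f) \]
represents $a$ and satisfies $g^\ast\omega_1=\mu\omega_1$. Since $|dh|\leq C$ on $X_1$, we conclude that
\[ I\leq\|\omega_1\|_\ast\leq\|w\|+C|\kappa|\,\|f\|\leq C|\kappa|\,\|\omega\|_\ast. \]
Taking the infimum over $\omega$ gives $I\leq C|\kappa|I$, so $|\kappa|\geq1/C$. \qed

\subsection{Proofs of Corollaries~\ref{cor.torsion} and~\ref{cor.finite}}

Equations~\eqref{eqn.poly} and~\eqref{eqn.torsion} give
\[ \log|\tau(M_\varphi)|=m(\varphi)+2\sum_{i=1}^d\log|1-\mu_i^{-1}|. \]
By Theorem~\ref{thm.gap} we have $1-e^{-c}\leq|1-\mu_i^{-1}|\leq2$, so $\log|\tau(M_\varphi)|$ is within $C$ of $m(\varphi)$. Corollary~\ref{cor.torsion} now follows from \eqref{eqn.final}, because $\Vol^+(M_\varphi)\geq\Vol(M_\varphi)\geq c$.

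For a given $S$, only finitely many conjugacy classes of pseudo-Anosov mapping classes have entropy below a given bound \cite{AY81,Iva88}. Together with Corollary~\ref{cor.torsion}, this proves the first statement of Corollary~\ref{cor.finite}. For the second, the degree $3|\chi(S)|$ of $\tau(M_\varphi,t)$ leaves finitely many possibilities for $S$. For each of them, the Mahler measure bounds $\ent(\varphi)$ by Theorem~\ref{thm.main}. \qed

\end{document}
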